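\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\ensuremath{\mathcal{F}}}
\newcommand{\XF}{\ensuremath{\mathcal{X}_{\mathcal{F}}}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[A short proof of equifocality]{A short proof of the equifocality
of singular riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alexandrino and T\"oben showed that the regular leaves of a singular
riemannian foliation are equifocal: the end point map of a normal foliated
vector field has constant rank and its image is open in a leaf. We give a
short proof of this theorem from the definitions. It rests on the fact that
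the geodesic flow is symplectic, and it takes place in a single foliated
chart around a regular point. No structure theory near the singular leaves
is needed.
\end{abstract}

\maketitle

\section{Introduction}

This section fixes the terminology, states the results to be proved
(Theorem \ref{thm-main} and Corollary \ref{cor-main}) and compares our
proof with the earlier ones. The following notion is due to Molino
\cite{Molino}.

\begin{dfn}[s.r.f.]
\label{dfn-srf}
Let $M$ be a complete riemannian manifold and $\F$ a partition of $M$ into
connected, injectively immersed submanifolds, called \emph{leaves}. Write
$L_p$ for the leaf through $p$, and $\XF$ for the module of smooth vector
fields on $M$ that are everywhere tangent to the leaves. Then $\F$ is a
\emph{singular riemannian foliation} (s.r.f.) if
\begin{enumerate}
\item $T_pL_p=\{Y(p): Y\in\XF\}$ for all $p\in M$;
\item $\F$ is \emph{transnormal}: a geodesic orthogonal to a leaf at some
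time is orthogonal to the leaves at all times.
\end{enumerate}
\end{dfn}

The leaves of maximal dimension and their points are \emph{regular}, and
the others are \emph{singular}. By (1) the regular points form an open set,
on which $\F$ is an ordinary foliation.

The model example is the partition into orbits of an isometric action of a
connected Lie group. There, exponentiating an equivariant normal field
along a principal orbit gives another orbit. For a general s.r.f.\ the
equivariant fields are replaced by the following ones.

\begin{dfn}
\label{dfn-foliated}
Let $U$ be an open subset of a regular leaf. A normal vector field $\xi$
along $U$ is \emph{foliated} if it is parallel for the Bott connection.
Equivalently, each local submersion whose fibers are the plaques of $\F$
projects $\xi$ to a locally constant vector. The \emph{end point map} of
$\xi$ is $\eta_\xi:U\to M$, $\eta_\xi(x):=\exp_x(\xi(x))$.
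\end{dfn}

Constancy of the rank of end point maps is the property behind the
equifocal submanifolds of Terng and Thorbergsson \cite{TTh}. Alexandrino
\cite{Alex} established it for s.r.f.\ with sections. The general case is
the main theorem of Alexandrino and T\"oben \cite{AT}. We prove it for
every connected $U$, and so in particular for a small neighborhood of $p$,
as it is stated there.

\begin{thm}[\cite{AT}]
\label{thm-main}
Let $\F$ be a s.r.f.\ on a complete riemannian manifold $M$, let $p$ be a
regular point and $U$ a connected open neighborhood of $p$ in $L_p$. Let
$\xi$ be a normal foliated vector field along $U$ and put $q:=\eta_\xi(p)$.
Then
\begin{enumerate}
\item[(1)] $d\eta_\xi$ has constant rank, equal to $\dim L_q$;
\item[(2)] $\eta_\xi(U)$ is an open subset of $L_q$.
\end{enumerate}
\end{thm}

The same method gives a global statement.

\begin{cor}[cf.\ \cite{AT}]
\label{cor-main}
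Suppose that the regular leaf $L_p$ has trivial holonomy, and let $\Xi$ be
the space of normal foliated vector fields along $L_p$.
\begin{enumerate}
\item[(1)] For $\xi\in\Xi$ and $q=\eta_\xi(p)$, the map
$\eta_\xi:L_p\to L_q$ is a surjective, locally trivial fibration. It is a
covering map if $q$ is regular.
\item[(2)] The sets $\eta_\xi(L_p)$, $\xi\in\Xi$, are exactly the leaves
that meet $\exp(\nu L_p)$. If $M$ is connected and $L_p$ is closed, then
$\F=\{\eta_\xi(L_p)\}_{\xi\in\Xi}$.
\end{enumerate}
\end{cor}

\begin{rem}
In \cite{AT} the last equality is stated without assuming that $L_p$ is
closed. The argument given there shows that each $\eta_\xi(L_p)$ is a leaf.
That every leaf arises in this way amounts to $\exp(\nu L_p)=M$. This is
not discussed in \cite{AT}, and we do not prove it for non-closed $L_p$.
Theorem \ref{thm-main} involves no closedness assumption.
\end{rem}

The difficulty in Theorem \ref{thm-main} is that the geodesics
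$\exp(t\xi)$ may cross singular leaves or end on one. The proof in
\cite{AT}, also presented in the survey \cite{ABT}, analyzes $\F$ near such
leaves. It uses Molino's homothetic transformation lemma, two changes of
metric, Wang's theorem on transnormal functions \cite{Wang} and the
geodesic symmetry of a slice, and then covers the geodesic by tubular
neighborhoods. Lytchak and Thorbergsson \cite[Section 4]{LT} gave an
independent proof, and list earlier special cases. They build on the
stratification of $M$, on infinitesimal foliations and on the orbifold
structure of the local quotients near the largest singular strata.

We use none of these tools. Two objects attached to $\F$ are smooth whether
or not a leaf is singular: the normal bundle of the leaf, which is a
lagrangian submanifold, and the function $v\mapsto\langle v,Y\rangle$ for
$Y\in\XF$. We pull both back by the geodesic flow to a foliated chart
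around $p$. The first then shows that $\eta_\xi$ takes values in $L_q$, and
the second shows that it is a submersion.

The hamiltonian view of riemannian foliations is not new. For a regular
riemannian foliation it is known that the normal bundle is coisotropic and
that the geodesic flow on it preserves the null foliation; see Sandoval
\cite[Lemma 2.1]{San1}, and \cite{San2} for a stratified version in the
singular case. Nahari and Strobl \cite{NS} treat the vector fields of a
singular foliation as functions on $T^*M$, and deduce transnormality from a
condition on their Poisson brackets with the energy. Lemma
\ref{lemma-HJ} below is the classical starting point of Hamilton--Jacobi
theory. Our contribution is the way these ingredients yield equifocality
across singular leaves, which we have not found in the literature.

Section \ref{sec-prop} recalls the textbook symplectic facts that we need
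and writes foliated fields in canonical coordinates. Theorem
\ref{thm-main} is proved in Section \ref{sec-thm}, and Corollary
\ref{cor-main} in Section \ref{sec-cor}.

\section{Properties of the normal bundle of a s.r.f.}
\label{sec-prop}

From now on $\F$ is a s.r.f.\ on a complete riemannian manifold $M$ of
dimension $n$. We identify $TM$ with $T^*M$ by means of the metric, and
denote the foot point projection by $\pi$.

Coordinates $z$ on $M$ induce coordinates $(z,\zeta)$ on $T^*M$, the point
$(z,\zeta)$ being the covector $\sum\zeta_i\,dz_i$. The canonical
symplectic form is $\omega=\sum dz_i\wedge d\zeta_i$. The hamiltonian
vector field $\vec h$ of a function $h$ is defined by
$\omega(\vec h,\cdot)=dh$, that is,
\begin{equation}
\label{eq-hamilton}
\vec h=\sum_i\Big(\frac{\partial h}{\partial\zeta_i}
\frac{\partial}{\partial z_i}-\frac{\partial h}{\partial z_i}
\frac{\partial}{\partial\zeta_i}\Big).
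\end{equation}
A submanifold of $T^*M$ is \emph{lagrangian} if it has dimension $n$ and
$\omega$ vanishes on it. We use two standard facts (see e.g.\
\cite{Cannas}).
\begin{enumerate}
\item[(S1)] The geodesic flow is the flow of $\vec E$, where
$E(v)=\frac12|v|^2$. Hence its time one map $\phi$ is a diffeomorphism of
$T^*M$ with $\phi^*\omega=\omega$ and $\pi\circ\phi=\exp$.
\item[(S2)] The normal bundle $\nu P\subset T^*M$ of any submanifold
$P\subset M$ is lagrangian.
\end{enumerate}

\begin{lemma}
\label{lemma-HJ}
If a function $h$ vanishes on a lagrangian submanifold $\Lambda$, then
$\vec h$ is tangent to $\Lambda$.
\end{lemma}

\begin{proof}
For $v\in\Lambda$ we have $\omega(\vec h,T_v\Lambda)=dh(T_v\Lambda)=0$, and
$T_v\Lambda$ is its own $\omega$-orthogonal complement.
\end{proof}

Let $N\subset T^*M$ be the union of the normal bundles of all leaves,
regarded just as a set. Transnormality says that $N$ is invariant under the
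geodesic flow. In particular,
\begin{equation}
\label{eq-invariance}
\phi(N)=N.
\end{equation}

Around a regular point choose a foliated chart, that is, a coordinate box
$O$ with coordinates $(x,y)$ whose plaques are the sets
$\{y=\mathrm{const}\}$. Let $(x,y,a,b)$ stand for the covector
$\sum a_i\,dx_i+\sum b_j\,dy_j$. Then
\begin{equation}
\label{eq-chart}
N\cap T^*O=\{a=0\}.
\end{equation}
The next proposition is a form of the classical fact that the metric is
bundle-like on the regular set \cite{Reinhart}.

\begin{prop}
\label{prop-foliated}
The coordinates $b$ of a normal foliated vector field are locally constant.
\end{prop}

\begin{proof}
We have $E(x,y,0,b)=\frac12\sum G_{jl}\,b_jb_l$, where
$G_{jl}=\langle dy_j,dy_l\rangle$ is a positive definite symmetric matrix.
The geodesic flow preserves $N$, so
$\partial E/\partial x_i=-\dot a_i=0$ on $\{a=0\}$. Thus $G$ does not
depend on $x$. The submersion $y$ projects the normal vector
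$\sum b_j\grad y_j$ to $Gb$. For a foliated field $Gb$ is locally constant
along the plaque, and therefore so is $b$.
\end{proof}

\section{Proof of the theorem}
\label{sec-thm}

The theorem will follow from a statement at one point.

\begin{prop}
\label{prop-local}
Let $\xi$ be a normal foliated vector field along an open subset $U$ of a
regular leaf. Let $p\in U$ and $q=\eta_\xi(p)$, and let $P$ be an open
neighborhood of $q$ in $L_q$ that is embedded in $M$. Then
\begin{enumerate}
\item[(a)] $\eta_\xi$ maps a neighborhood of $p$ in $U$ into $P$;
\item[(b)] $d\eta_\xi(T_pU)\supset T_qL_q$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\eta_\xi=\pi\circ\phi\circ\xi$. Take a foliated chart $O$
centered at $p$, and use $x$ as a coordinate on $U$ near $p$. By
Proposition \ref{prop-foliated} there is a constant $b^0$ such that, for
small $x$,
\begin{equation}
\label{eq-xi}
\xi(x)=(x,0,0,b^0).
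\end{equation}

(a) Set $\Lambda:=\phi^{-1}(\nu P)\cap T^*O$. This is a lagrangian
submanifold by (S1) and (S2). By \eqref{eq-invariance} it contains $\xi(p)$
and is contained in $N$. So the functions $a_i$ vanish on $\Lambda$, and by
Lemma \ref{lemma-HJ} the fields $\vec a_i=\partial/\partial x_i$ are
tangent to $\Lambda$. Following their flows from $\xi(p)=(0,0,0,b^0)$, we
find that $(x,0,0,b^0)\in\Lambda$ for all small $x$. By \eqref{eq-xi} this
gives $\phi(\xi(x))\in\nu P$, hence $\eta_\xi(x)\in P$.

(b) Let $Y\in\XF$ and define $h_Y(v):=\langle v,Y(\pi(v))\rangle$. This
function vanishes on $N$, and by \eqref{eq-invariance} so does
$f:=h_Y\circ\phi$. Hence the derivatives of $f$ with respect to $x$, $y$
and $b$ vanish on $\{a=0\}$. From \eqref{eq-hamilton} and \eqref{eq-xi} we
get
\begin{equation}
\label{eq-lift}
\vec f(\xi(p))=\sum_i\frac{\partial f}{\partial a_i}(\xi(p))\,
\frac{\partial}{\partial x_i}=d\xi(u)
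\qquad\text{for some } u\in T_pU.
\end{equation}
As $\phi$ preserves $\omega$, it carries $\vec f$ to $\vec h_Y$. In
coordinates $h_Y=\sum\zeta_iY_i(z)$, so $d\pi(\vec h_Y)=Y$ by
\eqref{eq-hamilton}. Therefore
\[
d\eta_\xi(u)=d\pi\big(d\phi(\vec f(\xi(p)))\big)
=d\pi\big(\vec h_Y(\phi(\xi(p)))\big)=Y(q).
\]
By Definition \ref{dfn-srf}(1), every vector of $T_qL_q$ is of the form
$Y(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Proposition \ref{prop-local} at every point of $U$. By (a), the leaf
through $\eta_\xi(x)$ is locally constant in $x$. Since $U$ is connected,
this leaf is always $L_q$. Again by (a), $\eta_\xi$ locally takes values in
an embedded open piece of $L_q$, so it is smooth as a map into the manifold
$L_q$. By (b) this map is a submersion. It therefore has constant rank
$\dim L_q$ and open image.
\end{proof}

\begin{rem}
The proof also applies to singular Finsler foliations of a (forward and
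backward) complete Finsler manifold, for nonzero $\xi$. Equifocality in
this generality is raised as a problem in \cite{AAJ}, where it is proved
for foliations given by analytic maps. Remove the zero sections, identify
$TM$ with $T^*M$ by the Legendre transformation, and let $E$ be half the
square of the dual norm. The vectors orthogonal to a leaf become the
covectors that annihilate it, so (S1), (S2), \eqref{eq-invariance} and
\eqref{eq-chart} still hold. In Proposition \ref{prop-foliated} the
projection $Gb$ is replaced by $\frac{\partial E}{\partial b}(x,y,0,b)$.
This is independent of $x$ for the same reason as before, and injective in
$b$ because $E$ is strictly convex on the fibers. The proofs in the present
section are unchanged, with $h_Y(v)$ the value of the covector $v$ on $Y$.
\end{rem}

\section{Proof of Corollary \ref{cor-main}}
\label{sec-cor}

Write $L=L_p$. Since the holonomy is trivial, each normal vector of $L$
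extends to a unique element of $\Xi$. Thus $N$ is the disjoint union of the
immersed submanifolds $\xi'(L)$, $\xi'\in\Xi$, and $\nu L'$, where $L'$
runs through the other leaves. We call these the \emph{pieces} of $N$. The
set $N$ is closed, being the common zero set of the functions $h_Y$,
$Y\in\XF$.

Fix $\xi\in\Xi$. We first lift each compactly supported $Y\in\XF$ to a
complete vector field $\hat Y$ on $L$ with $d\eta_\xi(\hat Y)=Y$. The field
$\vec h_Y$ is complete, because its flow is the cotangent lift of the flow
of $Y$. Hence $\vec f$ is complete, where $f=h_Y\circ\phi$. Moreover,
$\vec f$ is tangent to every piece: to $\nu L'$ by Lemma \ref{lemma-HJ},
and to $\xi'(L)$ by \eqref{eq-lift}. So the times at which an integral
curve $c:\RR\to T^*M$ of $\vec f$ lies in a given piece form an open set.
The union of these disjoint open sets is the closed set $c^{-1}(N)$. As
$\RR$ is connected, an integral curve that starts in $\xi(L)$ stays in
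$\xi(L)$. Thus $\vec f$ restricts to a complete field $\hat Y$ on
$\xi(L)\cong L$, and $d\eta_\xi(\hat Y)=Y$ by the computation following
\eqref{eq-lift}.

Item (1) now follows by Ehresmann's argument. Given $z\in L_q$, choose
compactly supported $Y_1,\dots,Y_m\in\XF$ whose values at $z$ form a basis
of $T_zL_q$. For $s\in\RR^m$ let $\psi_s$ be the composition of their flows
for the times $s_1,\dots,s_m$, and define $\hat\psi_s$ in the same way from
$\hat Y_1,\dots,\hat Y_m$. Then
$\eta_\xi\circ\hat\psi_s=\psi_s\circ\eta_\xi$. The map $s\mapsto\psi_s(z)$
is a diffeomorphism from a ball $B$ around $0$ onto a neighborhood $W$ of
$z$ in $L_q$. Consequently
\[
B\times\eta_\xi^{-1}(z)\longrightarrow\eta_\xi^{-1}(W),\qquad
(s,x)\longmapsto\hat\psi_s(x),
\]
is a diffeomorphism. Its inverse sends $x$ to $(s,\hat\psi_s^{-1}(x))$,
where $s\in B$ is determined by $\psi_s(z)=\eta_\xi(x)$. So $\eta_\xi$ is
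locally trivial. In particular $W$ is either contained in the image of
$\eta_\xi$ or disjoint from it, and since $L_q$ is connected, $\eta_\xi$ is
onto. If $q$ is regular, the fibers have dimension zero and $\eta_\xi$ is a
covering map.

For item (2), each $\eta_\xi(L)$ is a leaf by item (1), and the union of
these leaves is $\exp(\nu L)$. If $M$ is connected and $L$ is closed, every
point of $M$ is joined to $L$ by a shortest geodesic. This geodesic is
orthogonal to $L$, so $\exp(\nu L)=M$. \qed

\end{document}
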